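\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Me}{\cM_{\rm erg}}
\newcommand{\Ms}[1]{\cM_{{\rm erg},#1}}
\newcommand{\Lex}{\Lambda_{\rm ex}}
\newcommand{\Lco}{\Lambda_{\rm core}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}

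\title[Topological type of the space of ergodic measures]{The topological type of the space of ergodic measures of transitive partially hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the step skew products with interval fibers of D\'iaz, Gelfert, Marcarini, and Rams, which consist of an exposed piece and a core. For a specific class of fiber maps, these authors proved that the contracting and the expanding ergodic measures of the core form two arcwise connected sets. We prove that the entire space of ergodic measures is homeomorphic to the Hilbert space $\ell^2$, both for their class and for an open and dense set of fiber maps in every $C^r$ topology. The same holds for the ergodic measures of the core and for each interior level set of their Lyapunov exponent, the nonhyperbolic level included.

For real-analytic fiber maps, transitivity is the only hypothesis needed. For $C^\infty$ fiber maps it is not enough: we give a transitive example with an isolated ergodic measure.
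\end{abstract}

\maketitle

\section{Introduction}

The ergodic measures of a dynamical system form a Polish space in the weak$\ast$ topology, and one would like to know which space this is. For a nontrivial hyperbolic basic set the answer is classical. By Sigmund \cite{Sig:74}, the ergodic measures are dense among the invariant ones. Hence they are the extreme points of the Poulsen simplex, and by Lindenstrauss, Olsen, and Sternfeld \cite[Theorem 3.1]{LOS} they form a space homeomorphic to $\ell^2$. Iommi and Velozo \cite{IV} extended this description to countable Markov shifts. In both cases the density of the ergodic measures is the starting point.

When saddles of different indices coexist, this density may fail, and the known results concern approximation and connectedness. Gorodetski and Pesin \cite{GP} proved path connectedness of the hyperbolic measures of one index in an isolated homoclinic class whose saddles of that index are homoclinically related. Nonhyperbolic measures were approximated by horseshoes in \cite{DGR} for skew products with circle fibers, and in \cite{DGS,YZ} for partially hyperbolic diffeomorphisms with minimal strong foliations. For an open and dense set of such diffeomorphisms with saddles of two indices, Bonatti and Zhang \cite{BZ} showed that the closure of the ergodic measures is a union of two convex sets, and Yang and Zhang \cite{YZ} deduced that the space of ergodic measures is path connected. More recently, paths with prescribed center exponent and varying entropy were constructed in \cite{DGRZ,HT}, and dense families in the level sets of the exponent in \cite{CD}. To our knowledge, the topological type of the space of ergodic measures has not been determined in these partially hyperbolic settings.

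D\'iaz, Gelfert, Marcarini, and Rams \cite{DGMR} introduced a model with a further difficulty. It is a skew product on $\Sigma_2\times[0,1]$ whose boundary, the \emph{exposed piece}, cannot be reached from its interior, the \emph{core}. Their main theorem \cite[Theorem 2.5]{DGMR} says that an exposed measure is a limit of core measures exactly when its exponent is zero. Under three additional hypotheses, it also says that the core measures of each type of hyperbolicity form a nonempty arcwise connected set. The nonhyperbolic measures of the core are explicitly left aside there.

We improve this theorem in three ways. First, we treat all ergodic measures, and we replace arcwise connectedness by the topological type, which is that of $\ell^2$ (Theorem~\ref{t.main}). In particular, the space is contractible, locally contractible, and homogeneous: its topology does not see where the exposed piece is attached. Second, we replace the additional hypotheses by a weaker one, which holds on an open and dense set and for all transitive real-analytic systems (Proposition~\ref{p.when}). Third, we show that the statement one would like best, with transitivity as the only hypothesis, is false in class $C^\infty$ (Theorem~\ref{t.example}).

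We do not join measures by explicit arcs. Instead, we show that the closure of the ergodic measures is a union of at most three convex sets, and that ergodic measures are dense in every intersection of these sets. A general criterion then identifies the space. The same criterion strengthens the connectedness result of \cite{YZ} for diffeomorphisms (Corollary~\ref{c.diffeo}).

Section~\ref{s.setting} contains the setting and the results. In Section~\ref{s.convex} we prove the criterion. Section~\ref{s.approx} deals with approximation by periodic measures, and Section~\ref{s.core} with the nonhyperbolic measures of the core and the proof of the main theorem. In Appendix~\ref{a.ifs} we verify our hypothesis, and in Appendix~\ref{a.without} we study systems which need not satisfy it. Results of \cite{DGMR} are numbered as in the arXiv version.

\section{Setting and statement of results}\label{s.setting}

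Throughout, $f_0,f_1$ are $C^1$ diffeomorphisms of $[0,1]$ such that:
\begin{enumerate}
\item[(H1)] The only fixed points of $f_0$ are $0$ and $1$, and $\beta=f_0'(0)>1>\lambda=f_0'(1)$.
\item[(H2)] The map $f_1$ reverses orientation.
\end{enumerate}
For $r\in\{1,2,\dots,\infty\}$, let $\cF^r$ be the space of such pairs of $C^r$ diffeomorphisms, with the $C^r$ topology. With $\sigma$ the shift on $\Sigma_2=\{0,1\}^\bZ$, let
\[
F\colon\Lambda\to\Lambda,\qquad \Lambda=\Sigma_2\times[0,1],\qquad F(\xi,x)=(\sigma(\xi),f_{\xi_0}(x)).
\]
The exposed piece is $\Lex=\Sigma_2\times\{0,1\}$ and the core is $\Lco=\Sigma_2\times(0,1)$. For a word $w=w_0\dots w_{n-1}$ we write $|w|=n$ and $f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0}$, and we let $f_\xi^n=f_{\xi_0\dots\xi_{n-1}}$. The \emph{forward} and \emph{backward orbits} of $x$ are the sets of all points $f_w(x)$ and $f_w^{-1}(x)$, respectively.

Let $\cM$ and $\Me$ be the spaces of invariant and of ergodic probability measures. We write $\cM(\Gamma)$ and $\Me(\Gamma)$ for those giving full measure to $\Gamma$. The \emph{exponent}
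\[
\chi(\mu)=\int\varphi\,d\mu,\qquad \varphi(\xi,x)=\log|f_{\xi_0}'(x)|,
\]
is continuous and affine on $\cM$. An ergodic measure or a periodic orbit is \emph{contracting}, \emph{nonhyperbolic}, or \emph{expanding} if its exponent is negative, zero, or positive. The subscripts in $\Ms{<0}$, $\Ms{>0}$, and $\Ms{\alpha}$ indicate the sign or the value of the exponent.

The additional hypotheses of \cite{DGMR} are the following.
\begin{enumerate}
\item[(H2')] $f_1(x)=1-x$.
\item[(H3)] $f_0'$ is decreasing, and $f_1(f_0^2(c))>f_0^2(c)$ for the unique $c$ with $f_0'(c)=1$.
\item[(H4)] $\lambda^2(1-\lambda)>\beta(\beta-1)$.
\end{enumerate}
We use instead two conditions modeled on the covering and accessibility axioms of \cite{DGR}, but imposed only in the open interval.
\begin{enumerate}
\item[(A$+$)] Every $x\in(0,1)$ has a dense backward orbit. Moreover, there is a compact set $D\subset(0,1)$ such that, for every $x\in(0,1)$,
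\[
\sup\{|f_w'(x)|\colon f_w(x)\in D\}=\infty.
\]
\item[(A$-$)] The pair $f_0^{-1},f_1^{-1}$ satisfies (A$+$).
\end{enumerate}
By the density of orbits, either condition makes $F$ topologically transitive. Our hypothesis asks for each condition only when the corresponding sign occurs.
\begin{enumerate}
\item[(H5)] The core contains a hyperbolic periodic orbit. If it contains an expanding one, then (A$+$) holds. If it contains a contracting one, then (A$-$) holds.
\end{enumerate}

\begin{proposition}\label{p.when}
Assume (H1) and (H2).
\begin{enumerate}
\item[1.] Hypotheses (H2'), (H3), and (H4) together imply (A$+$), (A$-$), and (H5).
\item[2.] If $f_0,f_1$ are $C^{1+\kappa}$ for some $\kappa>0$, and the numbers $\beta$, $\lambda$, $f_1'(0)f_1'(1)$ do not lie in a cyclic multiplicative group, then (H5) holds. This is the case if $\log\beta/\log\lambda$ is irrational.
\item[3.] If $f_0,f_1$ are $C^\infty$, and the Taylor series of $f_0$ at $0$ fails to commute with that of at least one of $f_1^2$ and $f_1\circ f_0\circ f_1$, then (H5) holds.
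\item[4.] If $f_0,f_1$ are real-analytic on $[0,1]$, then (H5) is equivalent to the transitivity of $F$. Both hold unless $f_1^2=\id$ and $f_1\circ f_0\circ f_1=f_0^{-1}$.
\item[5.] For every $r$, (H5) holds on an open and dense subset of $\cF^r$. Both (A$+$) and (A$-$) hold on an open and dense subset of $\cF^1$.
\end{enumerate}
\end{proposition}

The following is our main result.

\begin{theorem}\label{t.main}
Assume (H1), (H2), and (H5). Then each of the following spaces is homeomorphic to $\ell^2$:
\begin{enumerate}
\item[1.] $\Me$ and $\Me(\Lco)$;
\item[2.] $\Ms{<0}(\Lco)$ and $\Ms{>0}(\Lco)$, whenever nonempty;
\item[3.] $\Ms{\alpha}(\Lco)$, for every $\alpha$ strictly between the infimum and the supremum of $\chi$ on $\Me(\Lco)$;
\item[4.] $\Ms{0}$ and $\Ms{0}(\Lco)$, if both spaces in item 2 are nonempty;
\item[5.] $\Ms{\star}(\Lex)$, for $\star\in\{<0,0,>0\}$.
\end{enumerate}
\end{theorem}

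Conditions (A$+$) and (A$-$) produce expanding and contracting periodic orbits in the core (Lemma~\ref{l.finite}). Thus, under the hypotheses of \cite{DGMR}, all items apply without any proviso.

The next theorem describes how the pieces are attached to each other. Let
\[
K_-=\overline{\Ms{<0}(\Lco)},\qquad K_+=\overline{\Ms{>0}(\Lco)},\qquad K_{\rm ex}=\cM(\Lex)\cap\chi^{-1}(0).
\]

\begin{theorem}\label{t.closure}
Assume (H1), (H2), and (H5), and let $K\in\{K_-,K_+\}$ be nonempty. Then:
\begin{enumerate}
\item[1.] $K$ is convex and contains $\Ms{0}$. The hyperbolic periodic measures of the core which belong to $K$ are dense in it.
\item[2.] $\overline{\Me}=\cM(\Lex)\cup K_-\cup K_+$ and $K\cap\cM(\Lex)=K_{\rm ex}=\overline{\Ms{0}(\Lex)}$.
\item[3.] If $K_-$ and $K_+$ are both nonempty, then $K_-\cap K_+=\overline{\Ms{0}(\Lco)}$.
\item[4.] $K$ is not a Choquet simplex.
\end{enumerate}
\end{theorem}

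\begin{remark}[No Poulsen simplex]
The set $\Me$ is not dense in $\cM$ (see Lemma~\ref{l.psi}), so Theorem~\ref{t.main} does not follow from \cite{LOS}. The introduction of \cite{DGMR} describes $K_\pm$ as Poulsen simplices, although their Theorem 2.5 does not claim this. By item 4, that description has to be corrected. An analogue of item 4 for $C^1$-generic diffeomorphisms appears in \cite{BZ}.
\end{remark}

Hypothesis (H5) cannot be replaced by transitivity, nor by (A$+$) alone.

\begin{theorem}\label{t.example}
There is a pair in $\cF^\infty$ satisfying (A$+$), so that $F$ is transitive, for which $\Me$ has an isolated point. For this pair, $\Me$, $\Me(\Lco)$, and $\Ms{<0}(\Lco)$ are all disconnected.
\end{theorem}

In this example $f_1$ is not an involution. This is unavoidable, as the next result shows.

\begin{proposition}\label{p.inv}
Assume (H1), (H2), and $f_1^2=\id$. Then $\Me$, $\Me(\Lco)$, $\Ms{0}$, and $\Ms{0}(\Lco)$ are arcwise connected.
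\end{proposition}

In particular, $\Me$ is arcwise connected for every real-analytic pair, transitive or not. We do not know whether the density of all forward and backward orbits in $(0,1)$ suffices for item 1 of Theorem~\ref{t.main}.

\section{Convex sets with dense ergodic measures}\label{s.convex}

In this section $F$ is any homeomorphism of a compact metric space $\Lambda$. Choose a dense sequence $(\phi_j)_{j\ge1}$ in the unit ball of $C(\Lambda)$, and let $\Phi=(2^{-j/2}\phi_j)_j\colon\Lambda\to\ell^2$. Identifying $\mu$ with $\int\Phi\,d\mu$, we regard $\cM$ as a compact convex subset of the unit ball of $\ell^2$. Let $S_n$ denote Birkhoff sums and $\mathcal I$ the $\sigma$-algebra of invariant sets. Put
\[
V(\mu)=\int\|\mathbb E_\mu(\Phi\,|\,\mathcal I)-\mu\|^2\,d\mu=\inf_{n\ge1}\int\|\tfrac1nS_n\Phi-\mu\|^2\,d\mu.
\]
The second equality follows from Jensen's inequality and the mean ergodic theorem. Thus $V$ is upper semicontinuous, and it vanishes exactly on $\Me$. If $\mu=\sum t_j\mu_j$ is a finite convex combination of ergodic measures, then
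\begin{equation}\label{e.var}
V(\mu)=\sum t_j\|\mu_j-\mu\|^2.
\end{equation}

We use Toru\'nczyk's theorem \cite{Tor} in the following form. \emph{A separable, completely metrizable absolute retract $Y$ is homeomorphic to $\ell^2$ if it has the following property. For every open cover $\cU$ of $Y$ and every sequence of continuous maps $g_n$ from the Hilbert cube $Q$ to $Y$, there are continuous maps $g_n'\colon Q\to Y$, $\cU$-close to $g_n$, such that each point of $Y$ has a neighborhood meeting $g_n'(Q)$ for at most one $n$.} Here $\cU$-close means that, for each $q\in Q$, some member of $\cU$ contains both $g_n(q)$ and $g_n'(q)$.

The next criterion extends \cite[Theorem 3.1]{LOS} from one simplex to a finite union of convex sets. The last step of its proof is a standard device of infinite-dimensional topology.

\begin{proposition}\label{p.crit}
Let $K_1,\dots,K_s\subset\cM$ be compact convex sets whose intersection contains a nonergodic measure, and let $\cC\subset\cM$ be a convex $G_\delta$ set. Put
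\[
\cK=K_1\cup\dots\cup K_s,\qquad Y=\cK\cap\cC\cap\Me.
\]
Assume that, for every nonempty $S\subset\{1,\dots,s\}$, the set $Y\cap K_S$ is dense in $K_S=\bigcap_{i\in S}K_i$. Then there is a homotopy $H_t\colon\cK\to\cK$, $t\in[0,1]$, with $H_0=\id$ and $H_t(\cK)\subset Y$ for all $t>0$. Moreover, $Y$ is homeomorphic to $\ell^2$.
\end{proposition}

\begin{proof}
Write $\cC$ as the intersection of a decreasing sequence of open sets $U_m$, and let $O_m=U_m\cap\{V<1/m\}$. The sets $O_m$ are open and decreasing, and $Y=\cK\cap\bigcap_mO_m$. In particular, $Y$ is separable and completely metrizable.

\smallskip\noindent\textbf{Pushing into $O_m$.}
Fix $m$ and $\delta>0$ with $4\delta^2<1/m$. For $\theta\in\cK$ let $S(\theta)=\{i\colon\theta\in K_i\}$. Choose an open ball centered at $\theta$, of radius less than $\delta/2$, which misses every $K_i$ with $i\notin S(\theta)$. Choose also a point of $Y\cap K_{S(\theta)}$ in this ball. Take a finite subcover of $\cK$ by such balls, a subordinate partition of unity $(p_j)$, and the corresponding points $\mu_j$. Define
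\[
\Pi(\mu)=\sum_jp_j(\mu)\,\mu_j.
\]
If $p_j(\mu)>0$, then $\|\mu_j-\mu\|<\delta$, and $\mu_j$ lies in every $K_i$ which contains $\mu$. By convexity and \eqref{e.var}, we obtain
\[
\Pi(K_i)\subset K_i,\qquad \|\Pi(\mu)-\mu\|<\delta,\qquad \Pi(\cK)\subset O_m.
\]

\noindent\textbf{The homotopy.}
Let $\cH$ be the set of homotopies $H\colon\cK\times[0,1]\to\cK$ with $H_0=\id$ and $H_t(K_i)\subset K_i$ for all $i$ and $t$. It is nonempty and complete in the uniform metric. The subset $\cH_m$ defined by $H(\cK\times[1/m,1])\subset O_m$ is open. It is also dense: for $H\in\cH$, the homotopy
\[
(1-a(t))H_t+a(t)\,\Pi\circ H_t,\qquad a(t)=\min\{mt,1\},
\]
belongs to $\cH_m$ and is $\delta$-close to $H$. By Baire's theorem there is $H\in\bigcap_m\cH_m$. This is the required homotopy.

\smallskip\noindent\textbf{The space $Y$ is an absolute retract.}
Nonempty compact convex subsets of $\ell^2$ are absolute retracts. So is the union of two compact absolute retracts whose intersection is an absolute retract \cite[Chapter IV]{Bor}. By induction on $s$, the set $\cK$ is an absolute retract. Let $A$ be a closed subset of a metric space $Z$, and let $g\colon A\to Y$ be continuous. Extend it to $\bar g\colon Z\to\cK$. Then $z\mapsto H(\bar g(z),\min\{1,\dist(z,A)\})$ is an extension of $g$ with values in $Y$.

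\smallskip\noindent\textbf{Discrete approximation.}
Given $\cU$ and $(g_n)$, define on $\cK$ the Lipschitz function
\[
\rho(\mu)=\tfrac14\sup_{U\in\cU}\min\{1,\dist(\mu,Y\setminus U)\}.
\]
It is positive on $Y$. For $\mu\in Y$, some member of $\cU$ contains all points of $Y$ within $3\rho(\mu)$ of $\mu$. Fix a nonergodic $\theta\in\bigcap_iK_i$, and define $T\colon\cK\to\cK$ by
\[
T(\mu)=(1-\rho(\mu))\mu+\rho(\mu)\theta.
\]
If $\rho(\mu)>0$, then $T(\mu)$ is not ergodic, because ergodic measures are extreme. If $\rho(\mu)=0$, then $T(\mu)=\mu\notin Y$. Hence the compact set $T(\cK)$ is disjoint from $Y$.

Put $g_n'=H_{t_n}\circ T\circ g_n$, choosing $t_n\in(0,1/n)$ inductively as follows. First, we require that $H_{t_n}$ move points by less than $\min_Q\rho\circ g_n$. Since $\|T(\mu)-\mu\|\le2\rho(\mu)$, this makes $g_n'$ $\cU$-close to $g_n$. Second, we require that $g_n'(Q)$ miss the sets $g_k'(Q)$, $k<n$. This is possible because those compact subsets of $Y$ are at positive distance from $T(\cK)$. The sets $g_n'(Q)$ are then compact and pairwise disjoint, and they accumulate only on $T(\cK)$. Toru\'nczyk's theorem applies.
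\end{proof}

\begin{corollary}\label{c.section}
Let $K\subset\cM$ be compact and convex, let $\cC$ be a convex $G_\delta$ set, and assume that $Y=K\cap\cC\cap\Me$ is dense in $K$. Let $\chi$ be continuous and affine, and let $\alpha\in\inte\chi(K)$. Then $Y\cap\{\chi=\alpha\}$ is dense in $K\cap\{\chi=\alpha\}$. Moreover, $Y\cap\{\chi=\alpha\}$, $Y\cap\{\chi<\alpha\}$, and $Y\cap\{\chi>\alpha\}$ are homeomorphic to $\ell^2$.
\end{corollary}

\begin{proof}
The set $K\cap\{\chi=\alpha\}$ contains a proper convex combination of two distinct measures, which is nonergodic. Let $H_t$ be given by Proposition~\ref{p.crit} for $K$. Take $\mu\in K$ with $\chi(\mu)=\alpha$. By convexity, arbitrarily close to $\mu$ there are $\mu_\pm\in K$ with $\chi(\mu_-)<\alpha<\chi(\mu_+)$. For small $t>0$, the image of the segment $[\mu_-,\mu_+]$ under $H_t$ is a path in $Y$, close to $\mu$, along which $\chi$ crosses the value $\alpha$. This proves the density.

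Now apply Proposition~\ref{p.crit} to $K\cap\{\chi=\alpha\}$. For the second space, apply it to $K\cap\{\chi\le\alpha\}$ with $\cC\cap\{\chi<\alpha\}$ in place of $\cC$. The third is symmetric.
\end{proof}

We record an application outside our model. Let $\mathcal V(M)$ be the set of $C^1$ partially hyperbolic diffeomorphisms of a closed manifold $M$ which have one-dimensional center, robustly minimal strong stable and strong unstable foliations, and saddles of both indices. In the next statement $\chi$ is the center exponent.

\begin{corollary}\label{c.diffeo}
For every diffeomorphism in an open and dense subset of $\mathcal V(M)$, the spaces $\Me$ and $\Ms{0}$ are homeomorphic to $\ell^2$.
\end{corollary}

\begin{proof}
By \cite[Theorem A and the discussion preceding it]{BZ}, the following holds on an open and dense subset of $\mathcal V(M)$. The closures $K_-$ and $K_+$ of $\Ms{<0}$ and $\Ms{>0}$ are convex, and
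\[
\overline{\Ms{0}}=K_-\cap K_+=K_-\cap\{\chi=0\}=K_+\cap\{\chi=0\}.
\]
Moreover, each measure in $K_+$ is joined to a measure with negative exponent by a segment contained in $\overline{\Me}=K_-\cup K_+$. If such a segment starts in $\Ms{>0}$, its point of zero exponent is a nonergodic element of $K_-\cap K_+$. Apply Proposition~\ref{p.crit}, with $\cC=\cM$, to the pair $K_-,K_+$ and to the single set $K_-\cap K_+$.
\end{proof}

\section{Approximation of boundary and core measures}\label{s.approx}

We return to the skew product. The map $(\xi,x)\mapsto((\xi_{-j-1})_j,x)$ conjugates $F^{-1}$ to the skew product with fiber maps $f_0^{-1},f_1^{-1}$. After the reflection $x\mapsto1-x$, these satisfy (H1) and (H2). This \emph{time reversal} changes the sign of exponents and exchanges (A$+$) and (A$-$). Each statement below therefore has a reversed version, which we use freely.

Fix $L>0$ with $|\varphi|\le L$, and write $d(x)=\min\{x,1-x\}$. Let $x_*$ be the fixed point of $f_1$, and let $D_0=[f_0^{-1}(x_*),f_0(x_*)]$.

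\begin{lemma}\label{l.return}
There is $C_0$ such that every $x\in(0,1)$ admits words $v,v'$ of length at most $C_0|\log d(x)|$ with $f_v(x)\in D_0$ and $f_{v'}^{-1}(x)\in D_0$.
\end{lemma}

\begin{proof}
If $x>x_*$, apply $f_1$, which changes $d(x)$ by a bounded factor. On $(0,x_*]$ the ratio $f_0(x)/x$ is bounded below by a constant larger than $1$. Iterate $f_0$ until the point enters $D_0$. The word $v'$ is given by time reversal.
\end{proof}

\begin{lemma}\label{l.finite}
Condition (A$+$) holds if, and only if, there are a compact interval $J\subset(0,1)$ with $D_0\subset\inte J$, a number $\eta\in(0,|J|)$, and a finite set $\cW$ of words with the following properties.
\begin{enumerate}
\item[(a)] For every point or closed interval $I\subset J$ with $|I|\le\eta$, there is $w\in\cW$ such that $f_w(I)\subset\inte J$ and $|f_w'|>2$ on $I$.
\item[(b)] For every closed interval $I\subset J$ with $|I|=\eta$ and every $z\in J$, there is $w\in\cW$ such that $z\in f_w(\inte I)$.
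\end{enumerate}
Condition (A$+$) is open in $\cF^1$, and it implies that the core contains an expanding periodic orbit.
\end{lemma}

\begin{proof}
Assume (A$+$), and choose $J$ containing $D\cup D_0$ in its interior. Each point of $J$ has a neighborhood on which some $f_w$ takes values in $\inte J$ and satisfies $|f_w'|>2$. A finite subcover and its Lebesgue number give (a). For each pair $(I,z)$ in (b), the density of the backward orbit of $z$ provides a word. That word also serves all nearby pairs, so finitely many words suffice.

Conversely, Lemma~\ref{l.return} and repeated use of (a) give the second half of (A$+$) with $D=J$. They also show that any open interval has an image containing a subinterval of $J$ of length $\eta$. By (b) its images cover $J$, and by Lemma~\ref{l.return} they cover $(0,1)$. Hence backward orbits are dense.

By compactness, (a), (b), and the inclusion $D_0\subset\inte J$ persist under $C^1$-small perturbations, with the same $J$, $\eta$, and $\cW$. Finally, divide $J$ into equal intervals of length at most $\eta$. By (a), each of them is mapped over one of them with derivative larger than $2$ in modulus. Following a cycle of these coverings, we find an expanding fixed point of some $f_w$ in $J$.
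\end{proof}

\begin{lemma}\label{l.steer}
Assume (A$-$). There is $C_1$ such that, for every $x\in(0,1)$ and every nontrivial interval $I\subset[0,1]$, some word $w$ satisfies
\[
f_w(x)\in I\qquad\text{and}\qquad |w|\le C_1\big(|\log d(x)|+|\log|I||\big).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{l.finite} for the inverse maps. The midpoint $z$ of $I$ satisfies $d(z)\ge|I|/2$. By Lemma~\ref{l.return}, $f_{v'}^{-1}(z)\in D_0$ for a word $v'$ of length $O(1+|\log|I||)$. Then $f_{v'}^{-1}(I)\cap J$ contains an interval of length at least
\[
\min\{e^{-L|v'|}|I|/2,\ \dist(D_0,\partial J)\}.
\]
Each use of (a) at least doubles the length. Hence, for a word $v''$ of length $O(1+|\log|I||)$, the set $f_{v''}^{-1}(I)$ contains an interval $I'\subset J$ of length $\eta$. Choose $v$ with $f_v(x)\in D_0$ as in Lemma~\ref{l.return}. By (b), there is $u\in\cW$ with $f_u(f_v(x))\in I'$. Take $w=vuv''$. The additive constants are absorbed because $|\log d(x)|\ge\log2$.
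\end{proof}

To control the distance to the exposed piece, define on the core
\[
\psi(\xi,x)=\log\frac{f_{\xi_0}(x)\,(1-f_{\xi_0}(x))}{x(1-x)}.
\]
This function extends continuously to $\Lambda$, and $\psi=\varphi$ on $\Lex$.

\begin{lemma}\label{l.psi}
An ergodic measure $\mu$ satisfies $\int\psi\,d\mu=0$ if, and only if, it belongs to $\Me(\Lco)\cup\Ms{0}(\Lex)$. Moreover, $\Me$ is not dense in $\cM$.
\end{lemma}

\begin{proof}
On $\cM(\Lex)$ we have $\int\psi\,d\mu=\chi(\mu)$. In the core the sums $S_n\psi$ telescope, so they are bounded along a subsequence at every recurrent point. By Birkhoff's theorem, $\int\psi\,d\mu=0$ for $\mu\in\Me(\Lco)$. Consequently, $\Me$ lies in the closed set $\cM(\Lex)\cup\{\int\psi\,d\mu=0\}$. This set does not contain the average of the Dirac measures at $(0^\bZ,0)$ and $(1^\bZ,x_*)$.
\end{proof}

\begin{remark}[Only one sign may occur]
Let $f_0(x)=x+ax(1-x)$, with $0<a<1$, and let $f_1(x)=1-x$. Here (H4) fails, but (H5) holds by item 4 of Proposition~\ref{p.when}. Where $\xi_0=0$ we have $e^\varphi-e^\psi=a^2x(1-x)$, and where $\xi_0=1$ we have $\varphi=\psi=0$. So the core has no contracting measure, and $\Ms{0}(\Lco)$ consists of the periodic measures over $1^\bZ$, which form a half-open interval. The provisos in items 2 and 4 of Theorem~\ref{t.main} are therefore needed.
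\end{remark}

The following closing argument is in the spirit of \cite{DGR,BZ}. Thanks to $\psi$, it treats core and exposed measures together.

\begin{proposition}\label{p.closing}
Assume (A$-$). Let $\mu_1,\mu_2$ be ergodic measures with $\int\psi\,d\mu_i=0$ and $\chi(\mu_i)\le0$. Then $\frac12(\mu_1+\mu_2)$ is a limit of contracting periodic measures of the core.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.finite} there are a word $u$ and an interval $U=[p-\delta,p+\delta]\subset(0,1)$ such that $f_u(p)=p$ and $|f_u'|\le e^{-1}$ on $U$. Fix $\eps>0$. Choose $\rho>0$ such that $\varphi$ and $\psi$ change by at most $\eps$ when the fiber coordinate changes by at most $\rho$.

Let $X=(\xi,x)$ be a generic point of $\mu_i$. For all large $n$ we have $e^{-\eps n}\le\rho$ and
\[
S_k\varphi(X)\le\eps n\quad(0\le k\le n),\qquad S_n\psi(X)\ge-\eps n.
\]
Let $B=\{z\in[0,1]\colon|z-x|\le e^{-3\eps n}\}$. Induction on $k$ and the mean value theorem give, for $z\in B$ and $0\le k\le n$,
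\begin{equation}\label{e.tube}
|(f_\xi^k)'(z)|\le e^{2\eps n},\qquad |f_\xi^k(z)-f_\xi^k(x)|\le e^{-\eps n}.
\end{equation}

Let $I$ be the middle third of $B$, so that $|I|\ge e^{-3\eps n}/3$. For large $n$, Lemma~\ref{l.steer} gives a word $w_1$ with $z=f_{w_1}(p)\in I$ and $|w_1|\le4C_1\eps n$. Note that $d(z)\ge|I|$. By \eqref{e.tube}, the point $z'=f_\xi^n(z)$ satisfies
\[
\log\big(z'(1-z')\big)=\log\big(z(1-z)\big)+S_n\psi(\xi,z)\ge\log(|I|/2)-2\eps n\ge-6\eps n.
\]
Hence there is a word $w_2$ with $|f_{w_2}(z')-p|\le\delta/2$ and $|w_2|\le7C_1\eps n$. Put
\[
m=\big\lceil L(|w_1|+|w_2|)+4\eps n\big\rceil,\qquad W_i=u^m\,w_1\,\xi_0\dots\xi_{n-1}\,w_2.
\]
The set $f_{u^mw_1}(U)$ lies within $e^{-4\eps n}$ of $z$, and hence in $B$. By \eqref{e.tube},
\[
|f_{W_i}'|\le e^{-m+L|w_1|+2\eps n+L|w_2|}\le e^{-2\eps n}\le\tfrac12\quad\text{on }U.
\]
Since $|f_{W_i}(p)-p|\le\delta/2$, we get $f_{W_i}(U)\subset U$. Moreover, $|W_i|\le n+C\eps n$ for large $n$, where $C$ does not depend on $\eps$.

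Use the same $n$ for $i=1,2$. Then $f_{W_1W_2}$ has a contracting fixed point in $U$. By \eqref{e.tube}, the corresponding periodic orbit follows each of the two generic orbits for $n$ steps, and it has at most $2C\eps n$ other steps. Its measure is within $2C\eps+o(1)$ of $\frac12(\mu_1+\mu_2)$ as $n\to\infty$. Let $\eps\to0$.
\end{proof}

We also need the following elementary case of Katok's closing lemma.

\begin{lemma}\label{l.katok}
If $\Ms{<0}(\Lco)$ is nonempty, then the core contains a contracting periodic orbit.
\end{lemma}

\begin{proof}
Let $X=(\xi,x)\in\Lco$ be generic and recurrent for a measure with exponent $-3\eps<0$. There is $C$ with $S_k\varphi(X)\le C-2\eps k$ for all $k$. The induction used for \eqref{e.tube} gives an interval $U=[x-\delta,x+\delta]\subset(0,1)$ on which $|(f_\xi^k)'|\le e^{C-\eps k}$ for all $k$. For a large $k$ with $|f_\xi^k(x)-x|\le\delta/2$, the map $f_\xi^k$ contracts $U$ into itself.
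\end{proof}

\section{The nonhyperbolic core measures}\label{s.core}

To apply Proposition~\ref{p.crit}, it remains to find enough ergodic measures in $K_-\cap K_+$. We obtain them by keeping the derivative bounded along a single orbit. This is a simple form of the control of Birkhoff sums in \cite{BBD}. The corresponding density statement for diffeomorphisms is in \cite{BZ}.

\begin{proposition}\label{p.zero}
Assume (A$+$) and (A$-$). There is $C_2$ such that every contracting periodic measure $\nu$ of the core is within $C_2|\chi(\nu)|$ of some measure in $\Ms{0}(\Lco)$.
\end{proposition}

\begin{proof}
Take $J$ and $\cW$ from Lemma~\ref{l.finite}, and let $M=\max_{w\in\cW}|w|$. Let $\nu$ be given by a fixed point $p$ of $f_v$, and put $\pi=|v|$ and $\eps=|\chi(\nu)|$. Choose a compact interval $U\subset(0,1)$ centered at $p$ on which
\[
e^{-2\eps\pi}\le|f_v'|\le e^{-\eps\pi/2}.
\]
Forward orbits are dense. So, by compactness, there is $N$ such that every point of $U$ is sent into $J$, and every point of $J$ into $U$, by a word of length at most $N$. Let $A=L(M+N)$, and fix a large integer $n$.

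Starting at $p$, we build a forward orbit block by block. Denote by $a$ the logarithm of the modulus of the derivative accumulated so far. Each block starts at a point of $U$ with $|a|\le A$, and consists of three parts.
\begin{enumerate}
\item[(i)] Apply $v^n$, and then a word of length at most $N$ leading into $J$. As $n$ is large, we now have $-2\eps\pi n-A-LN\le a<0$.
\item[(ii)] Apply words given by Lemma~\ref{l.finite}(a) at the current point until, for the first time, $a\ge0$. Each of them increases $a$ by an amount between $\log2$ and $LM$. We end in $J$ with $0\le a\le LM$.
\item[(iii)] Return to $U$ by a word of length at most $N$. Again $|a|\le A$.
\end{enumerate}
Since $2/\log2<3$ and $n$ is large, each block has at most $3M\eps\pi n$ letters besides $v^n$. Complete the resulting sequence arbitrarily in the past, and let $\Omega$ be the $\omega$-limit set of this $F$-orbit.

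The blocks have bounded length and start in $U$, so $\Omega$ is a compact subset of the core. The Birkhoff sums of $\varphi$ are uniformly bounded along the orbit, and hence on $\Omega$. Therefore any ergodic measure $\mu$ on $\Omega$ belongs to $\Ms{0}(\Lco)$.

For large $n$, the average of $\Phi$ over the first $\pi n$ steps of any block is within $M\eps$ of $\nu$. As $\|\Phi\|\le1$, its average over the whole block is within $7M\eps$ of $\nu$. Thus its average over any $k$ consecutive steps is within $7M\eps+O(1/k)$ of $\nu$, uniformly along the orbit and hence on $\Omega$. Integrating and letting $k\to\infty$, we get $\|\mu-\nu\|\le7M\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.closure}]
By time reversal we may take $K=K_-$. Lemma~\ref{l.katok} and (H5) give (A$-$). By Lemma~\ref{l.psi} and Proposition~\ref{p.closing} with $\mu_1=\mu_2$, every measure in $\Ms{<0}(\Lco)\cup\Ms{0}$ is a limit of contracting periodic measures of the core. The same proposition shows that the closed set $K_-$ contains the midpoint of any two of its elements. This proves item 1.

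The map $F|_{\Lex}$ is conjugate to a transitive subshift of finite type \cite[Section 3]{DGMR}, so its ergodic measures are dense in $\cM(\Lex)$ by \cite{Sig:74}. The fixed points $(0^\bZ,0)$ and $(0^\bZ,1)$ have exponents of opposite signs. By Corollary~\ref{c.section}, $\Ms{0}(\Lex)$ is dense in $K_{\rm ex}$, and hence $K_{\rm ex}\subset K_-$. Conversely, $\int\psi\,d\mu$ vanishes on $K_-$ and equals $\chi(\mu)$ on $\cM(\Lex)$. Thus $K_-\cap\cM(\Lex)=K_{\rm ex}$. The formula for $\overline{\Me}$ follows from item 1. This proves item 2.

If $K_-$ and $K_+$ are both nonempty, then (A$-$) and (A$+$) both hold. Every $\mu\in K_-\cap K_+$ has $\chi(\mu)=0$. It is therefore a limit of contracting periodic measures of the core whose exponents tend to $0$. By Proposition~\ref{p.zero}, it lies in the closure of $\Ms{0}(\Lco)$. The opposite inclusion is in item 1. This proves item 3.

For item 4, fix a small $\alpha>0$. By Corollary~\ref{c.section}, there are four distinct measures $\mu_1^\pm,\mu_2^\pm\in\Me(\Lex)$ with $\chi(\mu_i^\pm)=\pm\alpha$. Put $m_{ij}=\frac12(\mu_i^++\mu_j^-)\in K_{\rm ex}$. A measure in $K_-$ which is absolutely continuous with respect to $m_{ij}$ is a convex combination of $\mu_i^+$ and $\mu_j^-$. By item 2 it has zero exponent, so it equals $m_{ij}$. Hence the $m_{ij}$ are four distinct extreme points of $K_-$. Since $m_{11}+m_{22}=m_{12}+m_{21}$, the set $K_-$ is not a simplex.
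\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Item 5 is Corollary~\ref{c.section} applied to $\cM(\Lex)$.

By (H5), at least one of $K_-,K_+$ is nonempty. Consider the family consisting of $\cM(\Lex)$ and the nonempty sets among $K_\pm$. By Theorem~\ref{t.closure}, its members are convex and their union contains $\Me$. Their possible intersections are
\[
\cM(\Lex),\qquad K_-,\qquad K_+,\qquad K_-\cap K_+,\qquad K_{\rm ex},
\]
and ergodic measures are dense in each of these. Each contains $K_{\rm ex}$, in which there is a nonergodic combination of the Dirac measures at $(0^\bZ,0)$ and $(0^\bZ,1)$. Proposition~\ref{p.crit} with $\cC=\cM$ shows that $\Me$ is homeomorphic to $\ell^2$.

Since $\mu\mapsto\mu(\Lex)$ is upper semicontinuous, $\cM(\Lco)$ is a convex $G_\delta$ set. The ergodic measures of the core are dense in $K_-$, in $K_+$, and in $K_-\cap K_+$. Apply Proposition~\ref{p.crit} to the nonempty sets among $K_\pm$, with $\cC=\cM(\Lco)$. This completes item 1.

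For item 2, apply that proposition to $K_-$ with $\cC=\cM(\Lco)\cap\{\chi<0\}$, and symmetrically to $K_+$. For item 4, apply it to $K_-\cap K_+$, first with $\cC=\cM$ and then with $\cC=\cM(\Lco)$. This also gives the case $\alpha=0$ of item 3. If $\alpha<0$ is as in item 3, then $\chi(K_-)$ contains both $0$ and a value below $\alpha$. Corollary~\ref{c.section} then applies with $K=K_-$ and $\cC=\cM(\Lco)$. The case $\alpha>0$ is symmetric.
\end{proof}

\appendix

\section{Dense orbits and expansion. Proof of Proposition~\ref{p.when}}\label{a.ifs}

\subsection{The hypotheses (H2'), (H3), and (H4)}
Under these hypotheses, all forward and backward orbits in $(0,1)$ are dense \cite[Corollary A.6]{DGMR}. By \cite[Lemma A.1]{DGMR}, there are a nontrivial compact interval $I_0\subset(0,1)$ and $\varkappa>1$ such that each point of $I_0$ returns to $I_0$ under a map $f_w$ whose derivative there is at least $\varkappa$ in modulus. This gives (A$+$) with $D=I_0$.

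For (A$-$), take $D=[f_0(c),f_0^2(c)]$. If $x\in D$, then $f_1^{-1}(x)>f_0^2(c)$ by (H3). Apply $f_0^{-1}$ until the point returns to $D$. There is at least one such step, and each has derivative at least $1/f_0'(f_0(c))>1$. Thus (A$-$) holds. With Lemma~\ref{l.finite}, this proves item 1.

\subsection{Limit maps}
A \emph{limit map} is a diffeomorphism between open subintervals of $(0,1)$ which is a limit of maps $f_w$ in the $C^1$ topology on compact sets.

\begin{lemma}\label{l.limit}
Assume that, for all $x,z\in(0,1)$, some limit map sends $x$ to $z$. Assume also that some limit map has a hyperbolic fixed point. Then (H5) holds.
\end{lemma}

\begin{proof}
The hyperbolic fixed point persists for the approximating maps, so the core contains a hyperbolic periodic orbit. If $f_{w_j}\to\gamma$ and $\gamma(x)=z$, then $f_{w_j}(x)\to z$ and $f_{w_j}^{-1}(z)\to x$. Hence all forward and backward orbits are dense.

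Suppose that $q\in(0,1)$ is an expanding fixed point of $f_v$, and let $D\subset(0,1)$ be a compact neighborhood of $q$. Given $x$, choose $f_{w_j}\to\gamma$ with $\gamma(x)=q$. For fixed $m$, as $j\to\infty$ we have
\[
(f_v^m\circ f_{w_j})(x)\to q,\qquad |(f_v^m\circ f_{w_j})'(x)|\to|f_v'(q)|^m\,|\gamma'(x)|.
\]
As $m$ is arbitrary, (A$+$) holds. The contracting case follows by time reversal, since inverses of limit maps are limit maps of the inverse system.
\end{proof}

We construct limit maps by linearizing near the boundary. This way of obtaining dense orbits is due to Ilyashenko \cite{Ily}; see also Gharaei and Homburg \cite{GH}. The rescaling of a parabolic germ to a flow, used below, is familiar from the work of Nakai \cite{Nak}.

If $f_0$ is $C^{1+\kappa}$, there are $C^1$ diffeomorphisms $h_0\colon[0,1)\to[0,\infty)$ and $h_1\colon(0,1]\to[0,\infty)$ with
\[
h_0\circ f_0=\beta h_0,\qquad h_1\circ f_0=\lambda h_1.
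\]
Indeed, by bounded distortion, $\beta^nf_0^{-n}$ and $\lambda^{-n}(1-f_0^n)$ converge in $C^1$ on compact subsets of these intervals. If $f_0$ is $C^\infty$, then so are $h_0$ and $h_1$ \cite{Ste}.

Call a word $w$ \emph{even} if $f_w$ preserves orientation. In that case put $k_w=h_0\circ f_w\circ h_0^{-1}$. Let
\[
G=\{f_w'(0)\colon w\text{ even}\},\qquad \varrho=f_1'(0)f_1'(1).
\]
The semigroup $G$ contains $\beta$ and all $\varrho\lambda^n$, $n\ge0$, so it has elements on both sides of $1$. Its closure in $(0,\infty)$ is therefore a group. Thus either $G$ is dense, or it is a cyclic group containing $\beta$, $\lambda$, and $\varrho$.

Choose $m_j,n_j\to\infty$ such that $\beta^{m_j}\lambda^{n_j}$ has a positive finite limit, and let $\omega=h_0\circ f_1\circ h_1^{-1}$. For even $w$ we have, in $C^1$ on compact subsets of $(0,1)$,
\begin{equation}\label{e.limit}
h_0\circ f_0^{m_j}\circ f_w\circ f_1\circ f_0^{n_j}=\beta^{m_j}(k_w\circ\omega)(\lambda^{n_j}h_1)\longrightarrow\vartheta_0f_w'(0)\,h_1,
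\end{equation}
where $\vartheta_0=\omega'(0)\lim_j\beta^{m_j}\lambda^{n_j}>0$.

\subsubsection{The nonresonant case}
Under the assumptions of item 2, $G$ is dense. By \eqref{e.limit}, $\gamma_\vartheta=h_0^{-1}(\vartheta h_1)$ is a limit map for every $\vartheta>0$. These maps send any point to any other. In the coordinate $\log h_0$ they differ by translations, so they all have the same derivative.

Suppose that no limit map has a hyperbolic fixed point. Each $x$ is fixed by some $\gamma_\vartheta$, so the maps $\gamma_\vartheta$ are isometries in this coordinate. Each $x$ is also fixed by some $\gamma_\vartheta\circ f_1$, so $f_1$ is an isometry as well, and hence a reflection. As $f_0$ is a translation, we get $f_1^2=\id$ and $f_1\circ f_0\circ f_1=f_0^{-1}$. Then $\varrho=1$ and $\lambda=1/\beta$, a contradiction. Lemma~\ref{l.limit} proves item 2.

\subsubsection{The resonant case}
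To prove item 3, we may assume that $G$ is a cyclic group. Let $k=k_w$, with $w\in\{11,101\}$, have a Taylor series which does not commute with $\zeta\mapsto\beta\zeta$. Choose an even word $\tilde w$ such that $\tilde k=k_{\tilde w}$ satisfies $\tilde k'(0)=(\beta k'(0))^{-1}$. The maps $\zeta\mapsto\tilde k(k(\beta\zeta))$ and $\zeta\mapsto\tilde k(\beta k(\zeta))$ have derivative $1$ at $0$ and different Taylor series. So there is an even word $v$ with
\[
k_v(\zeta)=\zeta+b\zeta^{q+1}+O(\zeta^{q+2}),\qquad b\ne0,\quad q\ge1.
\]
Let $\phi^\tau$ be the local flow of the vector field $b\zeta^{q+1}\partial_\zeta$ on $(0,\infty)$. We have
\[
R_j(\zeta):=\beta^{m_j}k_v(\beta^{-m_j}\zeta)=\zeta+\beta^{-qm_j}\big(b\zeta^{q+1}+o(1)\big),
\]
where the error tends to $0$ in $C^1$ on bounded sets. Fix $\tau\ge0$ and put $N_j=\lfloor\tau\beta^{qm_j}\rfloor$. By the convergence of Euler's method, $R_j^{N_j}\to\phi^\tau$ in $C^1$ on compact subsets of the domain of $\phi^\tau$. Inserting $f_v^{N_j}$ between $f_0^{m_j}$ and $f_w$ in \eqref{e.limit} amounts to composing that expression with $R_j^{N_j}$. Hence
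\[
\gamma=h_0^{-1}\circ\phi^\tau\circ(\vartheta h_1)
\]
is a limit map for all $\vartheta\in\vartheta_0G$ and $\tau\ge0$.

Fix $x,z\in(0,1)$. Take any sufficiently small $\vartheta\in\vartheta_0G$ if $b>0$, and any sufficiently large one if $b<0$. Then some $\tau\ge0$ gives $\gamma(x)=z$. Since $(\phi^\tau)'(\zeta)=(\phi^\tau(\zeta)/\zeta)^{q+1}$, we find $|\gamma'(x)|=C\vartheta^{-q}$, where $C>0$ depends only on $x$ and $z$. Taking $z=x$ and varying $\vartheta$, we obtain a hyperbolic fixed point. Lemma~\ref{l.limit} proves item 3.

\subsection{The analytic case}
Suppose that the pair is real-analytic and that item 3 does not apply. Then $f_0$ commutes on $[0,1]$ with $f_1^2$ and with $g=f_1\circ f_0\circ f_1$. A $C^1$ map of $[0,\infty)$ which fixes $0$ and commutes with a nontrivial homothety is linear. So both maps are linear in each of the coordinates $h_0$ and $h_1$. As $f_1^2$ fixes $x_*$, it is the identity. It follows that $h_0\circ g=\lambda h_0$ and $h_1\circ g=\beta h_1$.

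The function $h_0^{-\log\lambda}h_1^{\log\beta}$ is $f_0$-invariant, and hence bounded away from $0$ and $\infty$ on $(0,1)$. Composition with $g$ multiplies it by $\exp((\log\beta)^2-(\log\lambda)^2)$. Therefore $\lambda=1/\beta$ and $g=f_0^{-1}$.

Whenever $f_1^2=\id$ and $g=f_0^{-1}$, the orbit of $x$ under the group generated by $f_0$ and $f_1$ is $\{f_0^j(x),f_0^j(f_1(x))\colon j\in\bZ\}$. This set accumulates only at $0$ and $1$, so $F$ is not transitive (compare \cite[Appendix A.4]{DGMR}). Since (H5) implies transitivity, item 4 follows.

\subsection{Openness and density}
Let $\cP_+$ and $\cP_-$ be the sets of pairs in $\cF^r$ whose core contains an expanding, respectively contracting, periodic orbit. Let $\cA_\pm$ be the sets of pairs satisfying (A$\pm$). All four sets are open. The $C^\infty$ pairs with $\log\beta/\log\lambda\notin\mathbb Q$ are dense in $\cF^r$. By item 2, $\cP_+\cup\cP_-$ is therefore dense, and $\cA_\pm$ is dense in $\cP_\pm$. Hence
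\[
(\cP_+\cup\cP_-)\cap\big(\cA_+\cup(\cF^r\setminus\overline{\cP_+})\big)\cap\big(\cA_-\cup(\cF^r\setminus\overline{\cP_-})\big)
\]
is open and dense, and its elements satisfy (H5).

Now let $r=1$, and take a pair satisfying (H5). By Theorem~\ref{t.closure}, for every $\delta>0$ its core has a periodic orbit with exponent in $(-\delta,\delta)$. Modify $f_0,f_1$ in small neighborhoods of the finitely many fiber coordinates of this orbit. Keep their values at these points, and multiply their derivatives there by $e^{2\delta}$. This can be done by a perturbation of $C^1$ size $O(\delta)$, and it makes the orbit expanding. The factor $e^{-2\delta}$ makes it contracting. So $\cP_\pm$, and hence $\cA_\pm$, are dense in $\cF^1$. This proves item 5.\qed

\section{Systems without hypothesis (H5)}\label{a.without}

\subsection{A transitive case with an isolated measure}
The mechanism is that of the isolated measure of porcupine-like horseshoes \cite{LOR}. Here we place it inside the core, keeping both fiber maps surjective.

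\begin{proof}[Proof of Theorem~\ref{t.example}]
We use the coordinate $y=\log(x/(1-x))$, in which the fiber maps are diffeomorphisms $g_0,g_1$ of $\bR$. Choose them of class $C^\infty$ such that:
\begin{itemize}
\item $g_0(y)=y+1$ for $y\le-2$, $g_0(y)=y+2$ for $y\ge-1$, and $g_0'>1$ on $(-2,-1)$;
\item $g_1(y)=-y$ for $y\in\bZ$ and for $|y|\ge3$;
\item $|g_1'|<1$ at $0$ and $\pm1$, and $|g_1'|>1$ at $\pm2$.
\end{itemize}
The corresponding maps $f_0,f_1$ are M\"obius near the endpoints. They form a pair in $\cF^\infty$, with $\beta=e$ and $\lambda=e^{-2}$.

\smallskip\noindent\textbf{Condition (A$+$).}
Let $\Gamma\colon\bR\to\bR$ agree with $g_0$ on $[-2,-1]$ and satisfy $\Gamma(y+1)=\Gamma(y)+2$. Then $\Gamma'>1$ outside $\bZ$. For large $N$, the map $g_1\circ g_0^N$ sends a given bounded set into $(-\infty,-2]$. On a given bounded subset of $(-\infty,-1]$ we have, for large $N$,
\[
g_1\circ g_0^N=-\Gamma-2(N-1).
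\]
By periodicity, $|\Gamma(I)|-|I|$ is bounded away from $0$ whenever the length of the interval $I$ is. So every open interval has images of length larger than $1$ lying arbitrarily far to the left. Their images under the powers of $g_0$ cover $\bR$. Hence backward orbits are dense.

Now follow a point of $(-\infty,-1]$ under the maps $g_1\circ g_0^N$ above. Modulo $1$, we are iterating $-\Gamma$. If the orbit never meets $\bZ$, it cannot converge to the weakly repelling fixed point $0\in\bR/\bZ$, and so its derivatives tend to infinity. At any stage a power of $g_0$ translates the point into $[-2,-1]$. If the orbit does meet $\bZ$, it can be continued to $-2$, which is an expanding fixed point of $g_1^2$. Thus (A$+$) holds, with $D$ corresponding to $[-2,-1]$.

\smallskip\noindent\textbf{The isolated measure.}
The set $Z=\bZ\setminus\{0\}$ is mapped into itself by $g_0$ and $g_1$, and $g_0(0)\in Z$. Choose $a,b>0$ and $\delta\in(0,1/2)$ such that $|g_1(y)|\le e^{-a}|y|$ for $|y|\le\delta$, and such that both maps are $e^b$-Lipschitz. Let
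\[
P=(1^\bZ,0),\qquad A=\{(\xi,y)\colon\xi_0=1,\ |y|<\delta\}.
\]
Let $\mu\ne\delta_P$ be ergodic. An orbit which stays in $A$ forever converges to $P$. So, along a $\mu$-generic orbit, every run of consecutive visits to $A$ is finite.

After a maximal run of $n$ visits we have $|y|\le\delta e^{-an}$, and the next letter is $0$. After $k\ge1$ further steps, the fiber coordinate is within $\delta e^{-an+bk}$ of $Z$. Hence the orbit is outside $A$ for $0\le k\le an/b$. Every run of length $n$ is therefore followed by at least $an/b$ steps outside $A$, and so $\mu(A)\le b/(a+b)$.

Since $A$ is open, the condition $\mu(A)>b/(a+b)$ defines a neighborhood of $\delta_P$ in $\cM$. Thus $\delta_P$ is isolated in $\Me$. It is a contracting measure of the core, and the periodic orbit $\{1^\bZ\}\times\{-1,1\}$ carries another one. The three spaces in the theorem are therefore disconnected.
\end{proof}

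\subsection{The involutive case}

\begin{proof}[Proof of Proposition~\ref{p.inv}]
For $x\in[0,1]$, let $\nu_x$ be the invariant measure on $\{1^\bZ\}\times\{x,f_1(x)\}$. It is ergodic and nonhyperbolic, it depends continuously on $x$, and it is a core measure for $x\in(0,1)$. We will join any $\mu\in\Me$ to one of these measures.

Choose $z$ in the support of the fiber marginal of $\mu$, with $z\in(0,1)$ if $\mu$ is a core measure. For $t\in[0,1)$ put
\[
b_t(x)=\max\{0,1-t-|x-z|\},\qquad m_t=\frac{t}{1-t}\,\frac{b_t}{\int b_t\,d\mu}.
\]
Take a $\mu$-distributed orbit $(\xi_j,x_j)_{j\in\bZ}$ and, independently of it, independent variables $\omega_j$ uniform in $[0,1)$. Before each letter $\xi_j$, insert the word $(11)^{N_j}$, where $N_j=\lfloor m_t(x_j)+\omega_j\rfloor$. As $f_1^2=\id$, the result is again an orbit of $F$. This defines a factor map to $\Lambda$ from the tower of height $1+2N_0$ over the product of $\mu$ with a Bernoulli shift. The tower is ergodic and has mean height $(1+t)/(1-t)$. Let $\mu_t\in\Me$ be the image of its normalized measure. Then $\mu_0=\mu$ and
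\[
\chi(\mu_t)=\frac{1-t}{1+t}\,\chi(\mu).
\]
Moreover, $\mu_t$ is a core measure if $\mu$ is.

For fixed $t$, almost surely any finitely many of the $N_j$ are constant for parameters near $t$. Test against continuous functions which depend on $x$ and on finitely many letters. Dominated convergence then shows that $t\mapsto\mu_t$ is continuous. The inserted letters carry mass $2t/(1+t)$, and they are inserted only at points within $1-t$ of $z$. Hence any accumulation point of $\mu_t$ as $t\to1$ is an invariant measure carried by $\{\xi_0=1\}\times\{z,f_1(z)\}$, and so equals $\nu_z$. Each of the four spaces is thus path connected. Being metric, it is arcwise connected.
\end{proof}

\end{document}
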